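# The exact dimension range of the Wecken theorem for fibre-preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^m\to B^b$ and $N^n\to B^b$ be smooth fibre bundles, and put $k=n-b\ge1$. Gonçalves and Koschorke showed that their normal bordism invariant is a complete obstruction to removing the coincidences of two maps over $B$ when $m<2k-2$. We determine all dimensions in which this conclusion holds. They are $m<2k-2$, $k=1$, and the single triple $(m,n,b)=(2,3,1)$. In these dimensions the minimum number of coincidence components always equals the Nielsen number. In all others it is unbounded on pairs whose nonstabilized $\omega$-invariant vanishes. In particular, the known range $b\le k-3$ of fibrewise fixed point theory is optimal for every $k\geq 2$. We also prove that the nonstabilized $\omega$-invariant vanishes precisely when its Nielsen number does.

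## 1. Introduction and outline of results

We work in the setting of Gonçalves and Koschorke [2]. Thus

$$p_M:M^m\to B^b,\qquad p_N:N^n\to B^b,\qquad k:=n-b\ge1, \tag{1.1}$$

are smooth fibre bundles of connected manifolds without boundary, and $M$ and $B$ are compact. Maps $f_1,f_2:M\to N$ and their homotopies commute with the projections. We write $MCC_B(f_1,f_2)$ for the least number of path-components of the coincidence set $C(f_1',f_2')$, taken over all $f_i'$ homotopic to $f_i$. The pair is *loose over $B$* if this number is zero.

Let $\xi$ be the pullback under $f_1$ of the tangent bundle along the fibres of $N$, and put

$$E=E_B(f_1,f_2)=\{(x,\theta)\mid x\in M,\ \theta \text{ a path in a fibre from } f_1(x)\text{ to }f_2(x)\}. \tag{1.2}$$

For a generic pair, $C=C(f_1,f_2)$ is a closed submanifold of codimension $k$. Its *coincidence data* are the isomorphism $\nu(C,M)\cong\xi|C$ given by the derivative and the lifting $C\to E$ given by constant paths. Bordism of such data, embedded in $M\times I$, defines $\omega_B^\#(f_1,f_2)$. Forgetting the embedding and stabilizing gives $\tilde\omega_B(f_1,f_2)\in\Omega_{m-k}(E;\xi-TM)$.

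The path-components $A$ of $E$ divide $C$ into *Nielsen classes* $C_A$. The numbers $N_B^\#$ and $N_B$ count the classes which are not nullbordant in the embedded and in the stable sense, respectively. The latter classes are called *essential*. By [2], Theorem 4.1, these numbers are homotopy invariants and

$$N_B(f_1,f_2)\le N_B^\#(f_1,f_2)\le MCC_B(f_1,f_2). \tag{1.3}$$

Theorem 1.1 of [2] states that, for $m<2k-2$, a pair is loose if and only if $\tilde\omega_B=0$. Remark 2.1 there asks when the "Wecken theorem" $MCC_B=N_B$ can be proved.

**Question 1.4.** In exactly which dimensions do these two conclusions hold?

**Theorem 1.1.** *Fix $m\ge b\ge0$ and $k=n-b\ge1$. The following are equivalent, where (i)–(v) are required for all bundles (1.1) of these dimensions.*

1. *(i) $MCC_B=N_B$ for every pair of maps.*
2. *(ii) $MCC_B=N_B^\#$ for every pair of maps.*
3. *(iii) Every pair with $\tilde\omega_B=0$ is loose over $B$.*
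4. *(iv) Every pair with $\omega^\#_B=0$ is loose over $B$.*
5. *(v) $MCC_B-N_B$ is bounded as the pair of maps varies.*
6. *(vi) $m<2k-2$, or $k=1$, or $(m,n,b)=(2,3,1)$.*

Clearly (i) implies (ii)–(v). Sections 2 and 3 show that (vi) implies (i). The remaining implications follow from the next result, which is the main point of the paper.

**Theorem 1.2.** *For every $k\ge2$ there is a closed aspherical $k$-manifold $F$ with the following property. Suppose $m\ge 2k-2$, $0\le b\le m$ and $(m,b+k,b)\ne(2,3,1)$. Then there is a bundle $M^m\to B^b$ of closed aspherical manifolds which admits, for every $q\ge1$, maps $f_1,f_2:M\to B\times F$ over $B$ with*

$$\omega_B^\#(f_1,f_2)=0\qquad\text{and}\qquad MCC_B(f_1,f_2)\ge q .$$

*If $m=b+k$, one can take $B=T^b$, $M=B\times F$ and $f_1=id$.*

**Special case 1.5 (fixed points).** The fibrewise Reidemeister trace is a complete obstruction to removing fixed points when $b\le k-3$ (Klein and Williams [8], Theorem 10.5; compare [2]). Theorem 1.2 gives counterexamples for every $k\ge2$ and every $b\ge k-2$, for instance for one-parameter families of selfmaps of a 3-manifold. Their Dold index also vanishes, by [2], Theorem 1.2.

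The case $k=2$, $b=0$ is Jiang's discovery [4] that surfaces violate the Wecken theorem. Unbounded gaps on surfaces are due to Zhang, Kelly and Jiang; see [5], [6].

**Special case 1.6 (trivial base space).** For $b=0$, Koschorke [9] proved $MCC=N$ when $m<2n-2$ and when the target is the circle. Many individual failures outside this range are known. At $m=2n-2$ they include the surface examples and, for $n=16,32,64$, examples arising from the Kervaire invariant; see [11]. Theorem 1.2 gives failures for all $n\ge2$ and all $m\ge2n-2$.

Each Nielsen class in our examples can be removed on its own. For $m=2n-2$ the secondary Nielsen number of [13] therefore vanishes as well. Hence simple connectivity of the target cannot be dropped from the looseness criterion announced in [13], Theorem 1.

Over nontrivial bases, Wecken theorems were obtained for circle bundles over $S^1$ in [2] and for torus bundles in [12].

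Our proof in the stable range also answers the question left open at the end of Section 4 of [2]. It concerns the nonstabilized invariants, which originate in [10].

**Theorem 1.3.** *In all dimensions, $N_B^\#(f_1,f_2)=0$ if and only if $\omega_B^\#(f_1,f_2)=0$.*

*Remark 1.7.* In computing $MCC_B$ it suffices to deform $f_2$ (compare Brooks [1]). Indeed, regard the maps as sections of $p_M^*N\to M$. A homotopy from $f_1$ to $f_1'$ is induced by a fibrewise isotopy $\Psi_t$ of this bundle, and $C(f_1',f_2')=C(f_1,\Psi_1^{-1}f_2')$.

## 2. Nullbordisms and the stable range

In this section $(f_1,f_2)$ is generic. Let $P\to M$ be the fibration whose fibre at $x$ consists of all paths in a fibre of $N$ which end at $f_2(x)$. Its fibres are contractible, and $E\subset P$.

A section of $P$ over $M\times I$ consists of a homotopy $h:M\times I\to N$ over $B$ together with paths $\theta(x,t)$ from $h(x,t)$ to $f_2(x)$. If $h$ is transverse to $f_1$, then

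$$K=\{(x,t)\mid h(x,t)=f_1(x)\}$$

carries coincidence data, with lifting to $E$ given by $\theta$. We call the component of $E$ into which a point of $K$ is mapped its *label*.

**Lemma 2.1.** *Let $C'$ be a union of components of $C$, and let $W\subset M\times[0,1)$ be an embedded nullbordism of its data. There is a transverse section $(h,\theta)$, with $h=f_2$ and $\theta$ constant near $M\times\partial I$, such that $W$ with its data is a union of components of $K$.*

*Proof.* Arrange that $W$ and its data are products near $t=0$, and define $(h,\theta)$ near $M\times\partial I$ as prescribed.

On a thin tubular neighbourhood of $W$ put $h=\exp_{f_1}\eta$, using the fibrewise exponential map. Here $\eta$ is a section of $\xi$ which vanishes exactly on $W$, has the given normal isomorphism as its derivative, and agrees with $\exp_{f_1}^{-1}f_2$ near $t=0$. The homotopy lifting property extends the given paths from $W$ to this neighbourhood, keeping them constant near $t=0$.

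Since $P$ has contractible fibres, the section now extends over $M\times I$. Make it smooth and transverse by a small perturbation away from $W\cup M\times\partial I$. ∎

*Proof of Theorem 1.3.* A nullbordism of $C$ restricts to one of each Nielsen class.

Conversely, let $C_1,\dots,C_l$ be the nonempty Nielsen classes, with embedded nullbordisms $W_1,\dots,W_l$. Apply Lemma 2.1 to $W_i$. Then $K-W_i$ is an embedded bordism between $C-C_i$ and $C$. Discard its components which carry the labels of $C_1,\dots,C_{i-1}$. What remains is an embedded bordism between $C_{i+1}\cup\dots\cup C_l$ and $C_i\cup\dots\cup C_l$. Stacking these $l$ bordisms gives a nullbordism of $C$. ∎

The next lemma is the usual device for joining coincidences along arcs.

**Lemma 2.2.** *If $k\ge3$, then $MCC_B(f_1,f_2)$ is at most the number of nonempty Nielsen classes.*

*Proof.* We may assume $m\ge k$. Join the components within each class by finitely many paths which realize the Nielsen relation. By general position these are smooth arcs, not tangent to $C$ or to one another, whose interiors are disjoint and miss $C$.

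Near one such arc $c$, trivialize $p_M^*N$ so that $f_1$ becomes a constant $*$ and $f_2$ a map $\psi$ to the fibre. The loop $\psi c$ is nullhomotopic and meets $*$ only at its ends. Since $k\ge3$, deleting $*$ does not change the fundamental group. We can therefore move the loop into a ball around $*$ and then contract it radially. This gives loops $l_u$, with $l_1=\psi c$ and $l_0=*$, which for $u>0$ meet $*$ only at their ends.

Choose a thin spindle around $c$, that is, a copy of $D^{m-1}\times I$ with its two end discs collapsed, meeting $C$ only in its tips. On it replace $\psi$ by

$$\psi'(z,s)=\begin{cases}l_{2|z|}(s),&|z|\le\frac12,\\ \psi\big((2|z|-1)z/|z|,\ s\big),&|z|\ge\frac12.\end{cases}$$

This map is homotopic to $\psi$ relative to the boundary, and it adds exactly $c$ to the coincidence set. Do the same for all the arcs. ∎

**Proposition 2.1.** *If $m<2k-2$, then $MCC_B=N_B$.*

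The proof adapts the shadow argument of [9], Theorem 1.10; compare also [3].

*Proof.* If $m<k$, then $C$ is empty. Otherwise $d=m-k$ satisfies $2\le d+2<k$.

Let $C'$ be the union of the inessential classes. A stable nullbordism $W$ of $C'$ embeds in $M\times[0,1)$ because $2(d+1)<m+1$. Its bundle data destabilize relative to the boundary because $d+1<k$. Apply Lemma 2.1, and let $K'$ be the part of $K-W$ with inessential labels. It is compact and misses $M\times0$.

The *shadow*

$$Sh=\{(x,s)\mid 0\le s\le t\text{ for some }(x,t)\in W\}$$

is a smooth image of the $(d+2)$-dimensional manifold $W\times I$. The set $K'\cap Sh$ is compact and disjoint from $M\times\partial I$ and from $K-K'$. Since $d+2<k$, a small perturbation of the section near this set makes $K'$ disjoint from $Sh$.

Now over each $x\in M$ all points of $W$ lie strictly below all points of $K'$. Compactness and a partition of unity give a smooth function $\tau:M\to(0,1)$ whose graph passes above $W$ and below $K'$. We may take the graph transverse to $K$.

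The map $f_2'(x)=h(x,\tau(x))$ is homotopic to $f_2$, and its coincidences with $f_1$ have only essential labels. Appending the paths $\theta(x,\tau(x))$ is a homotopy equivalence $E_B(f_1,f_2')\to E$. So $(f_1,f_2')$ has at most $N_B(f_1,f_2)$ nonempty Nielsen classes. Lemma 2.2 and (1.3) finish the proof. ∎

## 3. The Wecken theorem outside the stable range

If $f_1(x)$ and $f_2(x)$ lie in different components of a fibre for one $x$, they do so for all $x$, and there are no coincidences. We exclude this case throughout the section.

**Proposition 3.1.** *If $k=1$, then $MCC_B=N_B$.*

*Proof.* The relevant fibre components form a bundle of lines or circles over $M$ with section $f_1$. Identify it with $\xi$, or with the quotient of $\xi$ by a lattice, so that $f_1=0$.

Then $f_2$ lifts to a function $\phi:\tilde M\to\mathbb R$ on the universal cover. It is equivariant for an epimorphism of $\pi_1M$ onto a group $G$ of transformations $t\mapsto\pm t+j$, $j\in\mathbb Z$; in the line case $j=0$. By convexity, every equivariant function represents a map homotopic to $f_2$.

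Suppose $G$ is finite. We can take $\phi$ constant, so the coincidence set is empty or all of $M$. In the second case the pair is loose if $\xi$ is trivial. If $\xi$ is nontrivial, a generic coincidence manifold is dual to $w_1(\xi)\neq0$, and $MCC_B=N_B=1$.

Suppose $G$ is infinite. The components of $E$ correspond to the $G$-orbits in $\mathbb Z$. The component belonging to $j$ is homotopy equivalent to $M_j=\tilde M/\Gamma_j$, where $\Gamma_j\subset\pi_1M$ is the stabilizer of $j$. Its Nielsen class is $\phi^{-1}(j)/\Gamma_j$.

Take a path $\mathbb R\to\tilde M$ which is periodic under an element acting on $\mathbb R$ as a nonzero translation. It projects to a proper path in $M_j$, since $|\phi-j|$ tends to infinity at both ends. Generically it meets the Nielsen class an odd number of times. So every class is essential, and it remains to make every class connected.

Choose a regular value $t_0$ with trivial stabilizer in $G$, and put $V=\phi^{-1}(Gt_0)/\pi_1M$. We make $V$ connected by Stallings' method of binding ties [14]. Call a path with ends in $V$ *balanced* if $\phi$ takes equal values at the two ends of a lift. Any two points of $V$ are joined by such a path.

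If $V$ is disconnected, choose a transverse balanced path between different components which meets $V$ as few times as possible. Some subarc between consecutive intersections is balanced, since otherwise the successive values in $Gt_0$ would be strictly monotone. If its ends lay in one component of $V$, we could replace it by a path in $V$ and push off. The whole path would remain balanced, because $t_0$ has trivial stabilizer, and would have fewer intersections. We thus obtain a balanced arc between different components whose interior misses $V$.

This arc can be taken embedded. For $m\ge3$ use general position. For $m=2$ resolve each double point in the way that keeps the arc connected. The arc stays balanced: its mod 2 homology class is unchanged, and the fundamental group of a component of $M-V$ has image of order at most two in $G$.

Now change $\phi$ equivariantly near the lifts of the arc so that $V$ undergoes surgery along it. This lowers the number of components, so we may assume $V$ connected. (For $m=1$ simply take $\phi$ linear.)

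The complement of an open collar of $V$ now has one component if $G$ is cyclic and two if $G$ is dihedral. Map its lifts to the midpoints of the corresponding intervals of $\mathbb R-Gt_0$, and extend linearly across the collars. For this new $\phi$, every Nielsen class is a parallel copy of $V$ or one complementary component. ∎

**Proposition 3.2.** *If $(m,n,b)=(2,3,1)$, then $MCC_B=N_B$.*

*Proof.* Replace $B=S^1$ by a finite cover through which $p_M$ factors, and $N$ by the relevant component of its pullback. We may then assume that the fibre of $M$ is a circle and the fibre $F$ of $N$ is a connected surface.

*Case 1: $F=S^2$ or $\mathbb RP^2$.* Sections of $P-E\to M$ are deformations of $f_2$ away from $f_1$. The fibre is connected, and its fundamental group is

$$\pi_2(S^2,S^2-Q)\cong H_2(S^2,S^2-Q)=\mathbb Z^Q .$$

Here $Q$ consists of the one or two lifts of $f_1(x)$, and the isomorphism follows from the five lemma.

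The only obstruction to a section lies in $H^2(M;\mathbb Z^Q)$, with local coefficients. Poincaré duality identifies this group with $\bigoplus_A\Omega_0(A;\xi-TM)$. It identifies the obstruction with $\tilde\omega_B$, since both count generic coincidence points with their indices and labels.

Represent the obstruction by a cocycle supported on $N_B$ cells, whose value on each is a multiple of one basis vector. Every representative is the obstruction cocycle of some section over the 1-skeleton. This section extends without coincidences over the other cells. By coning, it extends with one coincidence point over each of the $N_B$ cells.

*Case 2: $F$ is aspherical.* We will deform the maps so that:

(3.1) *any two lifts $\tilde M=\mathbb R^2\to\tilde N$ of $f_1,f_2$ coincide either nowhere, or cleanly along a copy of $\mathbb R^j$, $0\le j\le2$.*

"Cleanly" means that the tangent space of the coincidence set is $\ker(df_1-df_2)$.

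Granting (3.1), each nonempty class $C_A$ is a connected closed $j$-manifold. The map $C_A\to A$ is a homotopy equivalence, since both spaces are aspherical with fundamental group the stabilizer of the pair of lifts. The $A$-summand of $\tilde\omega_B$ is therefore the twisted Euler number of the rank $j$ bundle $\operatorname{coker}(df_1-df_2)$ over $C_A$. If it vanishes, this bundle has a nowhere zero section, and a small push in that direction removes $C_A$. So (3.1) implies the proposition.

Let $\alpha_i\in\pi_1F$ be the image of the fibre circle under $f_i$. If $\alpha_i=1$, then $f_i$ factors up to homotopy through a section of $N$. Two sections are generically disjoint, so the pair is loose if both $\alpha_i$ are trivial.

If $F$ is a torus, take the monodromy linear and replace the pair by $(f_1-f_2,0)$. Unless we are in the loose case just treated, the first map can be straightened to

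$$(t,s)\mapsto(t,\ as+c_1(t),\ c_2(t)),\qquad a\ne0,$$

in suitable lifted coordinates. Here $c_2$ describes a section of a circle bundle over $S^1$ and can be taken affine. This gives (3.1).

For the other surfaces assume $\alpha_1\neq1$, and let $h$ be the monodromy. It preserves each $\alpha_i$ up to conjugacy and inversion. If $F$ is the Klein bottle, put $S=F$. Otherwise give $F$ a complete hyperbolic metric without cusps. Let $S$ be the subsurface filled by the closed geodesics of the nontrivial $\alpha_i$: a regular neighbourhood of their union, together with its complementary discs.

We use three standard facts about surfaces.

- The subsurface filled by given homotopy classes is unique up to isotopy.
- The stabilizer of a filling system in the mapping class group is finite, when isotopies may move the boundary. The mapping class groups of the annulus, Möbius band and Klein bottle are finite as well.
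- A mapping class of finite order is represented by an isometry of a flat or hyperbolic metric with geodesic boundary (Nielsen; see [7]).

Hence we may assume that $h$ preserves each component of $S$ and acts on it isometrically. Each component of the mapping torus $N_S\subset N$ is then covered by a Riemannian product $\tilde S\times\mathbb R$.

A nontrivial $\alpha_i$ stabilizes exactly one lift $\tilde S$ of its component of $S$. The image of $\pi_1M$ normalizes $\langle\alpha_i\rangle$. It therefore preserves $\tilde S\times\mathbb R$ and the flat convex subset $\operatorname{Min}(\alpha_i)\times\mathbb R$, where $\operatorname{Min}(\alpha_i)$ is the union of the axes of $\alpha_i$. So there is an equivariant, fibre-preserving affine map from $\mathbb R^2$ to this subset. We take its image in the interior of $\tilde S\times\mathbb R$, using the central axis if $\tilde S$ is a strip. By asphericity it represents $f_i$.

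Two such maps which agree at a point are there of the form $\exp\circ L_1$ and $\exp\circ L_2$, with $L_i$ linear. Since $\exp$ is injective, they coincide exactly, and cleanly, along $\ker(L_1-L_2)$. This proves (3.1) if $\alpha_2\ne1$.

If $\alpha_2=1$, write $f_2=\sigma p_M$. Choose the section $\sigma$ with the fewest transverse intersections with $\partial N_S$. A lift of $\sigma$ never returns to a boundary plane which it has crossed, because an innermost such excursion could be pushed across fibrewise. It therefore meets each $\tilde S\times\mathbb R$ in a connected set. Straighten the arcs of $\sigma$ in $N_S$ to geodesics, or all of $\sigma$ to a closed geodesic if it lies in $N_S$. The result is still a section, and the preceding argument again gives (3.1). ∎

## 4. A relation between two Nielsen classes

From now on cohomology has coefficients in $\mathbb Z_2$. Let $Y$ be a complete, simply connected Riemannian $k$-manifold of nonpositive curvature, $k\ge2$. Let $X$ be diffeomorphic to $\mathbb R^{2k-2}$, and fix a map $g:X\to Y$.

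Call a map $X\to Y$, or a homotopy, *bounded* if it stays at bounded distance from $g$. Balls in $Y$ are convex. So geodesic interpolation joins any two bounded maps by a bounded homotopy, which is unique up to bounded homotopy relative to its ends.

For a map $p:X\to Y$ put

$$U_p(R)=\{x\mid d(p(x),g(x))\le R\},\qquad H_p=\varinjlim_R H^{k-1}(X,X-U_p(R)). \tag{4.1}$$

Suppose that the bounded maps $y,y'$ *avoid* $p$, that is, have no coincidence with $p$. A bounded homotopy between them, paired with $p$, pulls back the Thom class of the diagonal of $Y\times Y$ to

$$H^k\big((X,X-U_p(R))\times(I,\partial I)\big)\cong H^{k-1}(X,X-U_p(R))$$

for large $R$. This defines $\delta_p(y,y')\in H_p$, and

$$\delta_p(y,y'')=\delta_p(y,y')+\delta_p(y',y''). \tag{4.2}$$

Now let $p,p'$ be maps which avoid each other and for which every $U_p(R)\cap U_{p'}(R)$ is compact. The cup product gives a pairing

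$$H_p\times H_{p'}\to H_c^{2k-2}(X)=\mathbb Z_2 .$$

**Proposition 4.1.** *Let $y_{ij}$, $i,j\in\{0,1\}$, be bounded maps, each avoiding both $p$ and $p'$. Assume $\delta_p(y_{i0},y_{i1})=0$ for both $i$, and $\delta_{p'}(y_{0j},y_{1j})=0$ for both $j$. Then*

$$\delta_p(y_{00},y_{10})\cup\delta_{p'}(y_{00},y_{01})=0 .$$

The proof uses a version with supports of the Arnold–Cohen relation for configurations of three points.

*Proof.* Choose $R$ so large that all four maps lie within distance $R$ of $g$ and the hypotheses hold at stage $R$ of (4.1).

On the geodesic through $p(x)$ and $p'(x)$, let $L(x)$ be the closed ray from $p(x)$ pointing away from $p'(x)$. Let $L'(x)$ be the closed ray from $p'(x)$ pointing away from $p(x)$. These rays are disjoint.

Let $D$ and $D'$ be the closed sets of those $x$ for which $L(x)$, respectively $L'(x)$, meets the closed $R$-ball around $g(x)$. A ball which meets both rays contains $p(x)$ and $p'(x)$, by convexity. Thus

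$$U_p(R)\subset D,\qquad U_{p'}(R)\subset D',\qquad D\cap D'=U_p(R)\cap U_{p'}(R). \tag{4.3}$$

Since $X$ is contractible, the exponential map identifies $(Y,L(x),p(x))$, continuously in $x$, with $(\mathbb R^k,L_0,0)$ for a fixed ray $L_0$. The connecting homomorphism

$$H^{k-1}(\mathbb R^k-0,\ \mathbb R^k-L_0)\longrightarrow H^k(\mathbb R^k,\mathbb R^k-0)=\mathbb Z_2 \tag{4.4}$$

is an isomorphism. A map $y$ which avoids $p$ and lies within $R$ of $g$ pulls the generator on the left back to a class $u(y)\in H^{k-1}(X,X-D)$. Define $u'(y)\in H^{k-1}(X,X-D')$ in the same way, using $p'$.

The geodesic homotopy between two such maps $y,y'$ is a map of triples

$$\big(X\times I,\ X\times\partial I\cup(X-D)\times I,\ (X-D)\times I\big)\to(\mathbb R^k,\mathbb R^k-0,\mathbb R^k-L_0).$$

After excision and suspension, the connecting homomorphism of the first triple is the sum map $H^{k-1}(X,X-D)^2\to H^{k-1}(X,X-D)$. Naturality and (4.4) give

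$$u(y)+u(y')=\text{the image of }\delta_p(y,y'). \tag{4.5}$$

The same holds for $u'$ and $p'$. Hence $u(y_{ij})=u_i$ depends only on $i$, and $u'(y_{ij})=u_j'$ only on $j$.

The classes $u(y_{ij})$ and $u'(y_{ij})$ come from classes supported on the disjoint closed sets $\{x\mid y_{ij}(x)\in L(x)\}$ and $\{x\mid y_{ij}(x)\in L'(x)\}$. So $u_i\cup u_j'=0$ in $H^{2k-2}(X,X-(D\cap D'))$ for all $i,j$. Summing gives $(u_0+u_1)\cup(u_0'+u_1')=0$. By (4.3) and (4.5) this is the assertion. ∎

## 5. Torus bundles over a surface

In this section we prove Theorem 1.2.

Let $\Pi\subset PSL_2(\mathbb R)$ be the group of a closed hyperbolic surface of genus two, acting on the upper half-plane $\mathbb H$. Fix an epimorphism $(r,\chi):\Pi\to\mathbb Z\times\{\pm1\}$. For $i\geq 0$ put

$$F_i=\Pi\backslash(\mathbb H\times T^i),\qquad \gamma(x,u)=(\gamma x,\chi(\gamma)u), \tag{5.1}$$

where $T^i=\mathbb R^i/\mathbb Z^i$. Our fibre is $F=F_{k-2}$. Its fundamental group $\pi=\mathbb Z^{k-2}\rtimes\Pi$ acts freely and isometrically on $Y=\mathbb H\times\mathbb R^{k-2}$. For $e=(\nu,\gamma)\in\pi$ write $r(e)=r(\gamma)$.

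We need a closed geodesic of degree one, with respect to $r$, which splits at a double point into loops of large degree. Such splittings are familiar from Turaev's cobracket.

**Lemma 5.1.** *For every $q\geq1$ there are $v,w\in\Pi$ with*

$$(r,\chi)(w)=(1,1),\qquad (r,\chi)(v)=(q+1,-1)$$

*and the following property. Parametrize the axis $c$ of $w$ at constant speed so that $c(s+1)=wc(s)$. Then $c$ and $vc$ cross transversely at a point $c(s_0)=vc(t_0)$ with $|s_0-t_0|<1$.*

*Proof.* Choose any $v$ with the required image, and conjugate $\Pi$ so that $v(x)=\lambda x$ with $\lambda>1$. The kernel of $(r,\chi)$ is a nontrivial normal subgroup of a cocompact Fuchsian group, so its orbits on $\partial\mathbb H$ are dense. We can therefore choose $\alpha$ in this kernel, and $\beta$ with image $(1,1)$, such that $\alpha(0)$ and $\beta^{-1}(\infty)$ lie in $(0,\infty)$. The matrix entries $\alpha_{12},\alpha_{22},\beta_{21},\beta_{22}$ are then nonzero.

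Put $w=v^i\alpha v^{-i}\beta$. As $i\to\infty$,

$$w=\begin{pmatrix}\lambda^i\alpha_{12}\beta_{21}+O(1)&\lambda^i\alpha_{12}\beta_{22}+O(1)\\ \alpha_{22}\beta_{21}+o(1)&O(1)\end{pmatrix}.$$

So the translation length $\ell$ of $w$ tends to infinity. Its fixed points $x_-<x_+$ satisfy $x_-\to\beta^{-1}(\infty)>0$ and $x_+\sim\lambda^i\alpha(0)\to+\infty$.

For large $i$ we have $x_-<\lambda x_-<x_+<\lambda x_+$. The semicircles $c$ and $vc$ therefore cross, at the point $z$ given by

$$|z|^2=\lambda x_-x_+,\qquad \operatorname{Re}z=(\lambda+1)\frac{x_-x_+}{x_-+x_+}.$$

Thus $\arg z\to\pi/2$, and $\ell\,|s_0-t_0|=d(z,v^{-1}z)\to\log\lambda$. Hence $|s_0-t_0|\to0$. ∎

**The maps.** Choose a smooth function $\tilde r:\mathbb H\to\mathbb R$ with $\tilde r(\gamma x)=\tilde r(x)+r(\gamma)$. It is Lipschitz, and $\rho(s)=\tilde r(c(s))-s$ is periodic.

Let $M_0=T^{k-2}\times F$, with universal cover $X=\mathbb R^{k-2}\times\mathbb H\times\mathbb R^{k-2}$. For a smooth function $\sigma:\mathbb H\to\mathbb R$ with $\sigma-\tilde r$ bounded, define

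$$y_\sigma:X\to Y,\qquad y_\sigma(z,x,u)=(c(\sigma(x)),z),\qquad\text{and put } g=y_{\tilde r}. \tag{5.2}$$

All the $y_\sigma$ are bounded in the sense of Section 4. Since $\chi(w)=1$, the maps $y_{\tilde r+t}$, $t\in\mathbb R$, are equivariant for the homomorphism

$$\varphi:\pi_1M_0=\mathbb Z^{k-2}\times\pi\to\pi,\qquad \varphi(\mu,a)=(\mu,w^{r(a)}).$$

Let $f:M_0\to F$ be induced by $g$. We study its coincidences with the projection $pr:M_0\to F$, whose lifts are

$$p_e(z,x,u)=e\cdot(x,u),\qquad e\in\pi .$$

Let $f'$ be homotopic to $f$, and let $g'$ be the lift obtained by lifting a homotopy. It is bounded and $\varphi$-equivariant. At a lift of a coincidence point of $(pr,f')$ we have $g'=p_e$ for a unique $e$. A deck transformation $(\mu,a)$ changes $e$ to

$$\varphi(\mu,a)\,e\,a^{-1}. \tag{5.3}$$

This preserves $r(e)$, which we call the *level* of the coincidence point. The level is locally constant on the coincidence set. Taking $(\mu,a)=(0,e)$ in (5.3) shows that all elements of one level lie in a single orbit.

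**Proposition 5.1.** *For every $f'$ homotopic to $f$, the coincidences of $(pr,f')$ occupy at least $q$ levels.*

*Proof. Step 1: signs.* For $e=(\nu,\gamma)$ let $l_e=\gamma^{-1}c(\mathbb R)$, and define $s_e:l_e\to\mathbb R$ by $\gamma x=c(s_e(x))$. On $l_e$ we have

$$\tilde r-s_e=\rho\circ s_e-r(e). \tag{5.4}$$

Consider the $(k-1)$-dimensional flat

$$Z_e=\{(z,x,u)\mid x\in l_e,\ z=\chi(\gamma)u+\nu\}\subset X .$$

By (5.2), each set $U_{p_e}(R)$ lies in a tube of finite radius around $Z_e$. By (5.4) and the Lipschitz property, each such tube lies in some $U_{p_e}(R)$. So $H_{p_e}\cong\mathbb Z_2$, generated by the Thom class $\zeta_e$ of $Z_e$.

The map $y_\sigma$ meets $p_e$ exactly at the points of $Z_e$ where $\sigma=s_e$. Call $\sigma$ *positive* for $e$ if $\sigma>s_e$ on all of $l_e$, and *negative* if $\sigma<s_e$ there. By (5.4), both kinds occur among the functions $\tilde r+t$.

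If $\sigma,\sigma'$ are of the same kind, linear interpolation gives a homotopy avoiding $p_e$. If they are of opposite kinds, it gives a homotopy whose coincidence manifold is a graph over $Z_e$. This homotopy is transverse to $p_e$: vary $z$, the time parameter, and $x$ normally to $l_e$. Therefore $\delta_{p_e}(y_\sigma,y_{\sigma'})$ is $0$ in the first case and $\zeta_e$ in the second.

For a bounded map $y$ avoiding $p_e$, put $\varepsilon_e(y)=+$ if $\delta_{p_e}(y,y_\sigma)=0$ for positive $\sigma$, and $\varepsilon_e(y)=-$ otherwise. By (4.2),

$$\delta_{p_e}(y,y')=\begin{cases}0&\text{if }\varepsilon_e(y)=\varepsilon_e(y'),\\ \zeta_e&\text{otherwise.}\end{cases} \tag{5.5}$$

*Step 2: a change of sign.* Call $j\in\mathbb Z$ *vacant* if $(pr,f')$ has no coincidence of level $j$. Then $\varepsilon_e(g')$ is defined whenever $r(e)=j$. The maps $g'$ and $y_{\tilde r+t}$ are equivariant, and (5.3) is transitive on each level. So this sign depends only on $j$; denote it by $\varepsilon(j)$.

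By compactness, only finitely many levels occur during the homotopy from $f$ to $f'$. For large $|j|$, the level $j$ is therefore vacant and $\varepsilon(j)=\varepsilon_e(g)$. By (5.4) this sign is $+$ for $j\ll0$ and $-$ for $j\gg0$.

Let $j$ be the largest vacant level with sign $+$, and let $j'>j$ be the next vacant level. Then $\varepsilon(j')=-$, and all levels strictly between $j$ and $j'$ are occupied. It suffices to show that $j'-j>q$.

*Step 3: the double point.* Suppose $j'-j\le q$. Consider the elements

$$e=(0,w^j),\qquad e'=(0,w^{j'-q-1}v)$$

of levels $j$ and $j'$. The lines $l_e$ and $l_{e'}$ cross at $x_0=c(t_0)$. On $Z_e$ we have $z=u$, while on $Z_{e'}$ we have $z=-u$.

So the two flats meet transversely in the single point $(0,x_0,0)$, and any two tubes around them have compact intersection. Moreover, $p_e$ and $p_{e'}$ avoid each other because $\pi$ acts freely. We are in the situation of Section 4, and

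$$\zeta_e\cup\zeta_{e'}\ne0. \tag{5.6}$$

By Lemma 5.1,

$$s_{e'}(x_0)=s_0+j'-q-1\le s_0+j-1<t_0+j=s_e(x_0).$$

Choose a constant below both of these values, between them, or above both. Near $x_0$ it satisfies the inequalities for the sign pair

$$(\varepsilon_e,\varepsilon_{e'})=(-,-),\qquad(-,+),\qquad(+,+),$$

respectively. On each of $\mathbb H-l_{e'}$ and $\mathbb H-l_e$ only one inequality is required, and it is satisfied by a function $\tilde r+t$. The inequalities are convex conditions. A partition of unity therefore gives, for each of the three sign pairs, a bounded map $y_\sigma$ which avoids $p_e$ and $p_{e'}$ and realizes it.

The map $g'$ realizes the fourth pair $(+,-)$. Proposition 4.1 and (5.5) now give $\zeta_e\cup\zeta_{e'}=0$, contradicting (5.6). ∎

*Proof of Theorem 1.2.* Put

$$M=T^{m-2k+2}\times M_0=T^{m-k}\times F .$$

This manifold fibres over $T^l$ and over $T^l\times F_i$, for all $0\le l\le m-k$ and $0\le i\le k-2$. These bases have every dimension from $0$ to $m$, except that dimension $1$ is missing when $m=k$. Since $m\ge2k-2$, that exception is precisely the triple $(2,3,1)$.

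Choose such a base $B$ of dimension $b$. Extend $pr$ and $f$ to $M$ by projection, and put

$$f_1=(p_M,pr),\qquad f_2=(p_M,f):\ M\to B\times F .$$

If $m=b+k$, choose $B=T^{m-k}$; then $f_1=id$.

Homotopies of $f_2$ over $B$ are ordinary homotopies of its second coordinate. Levels are defined on $M$ exactly as on $M_0$. By Proposition 5.1, after any such homotopy at least $q$ levels are occupied already on one slice $M_0$. Since the level is locally constant, Remark 1.7 gives $MCC_B(f_1,f_2)\ge q$.

Finally, lifting paths assigns a level $j$ to each component $A$ of $E_B(f_1,f_2)$. By (5.4), the homotopy induced by $y_{\tilde r+t}$ makes this level vacant for large $t$. So each Nielsen class can be removed by a homotopy, and its data are nullbordant in the embedded sense. Hence $N_B^\#(f_1,f_2)=0$, and Theorem 1.3 gives $\omega_B^\#(f_1,f_2)=0$. ∎

Together with Propositions 2.1, 3.1 and 3.2, this proves Theorem 1.1.

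*Remark 5.7.* In these examples the coincidences belonging to any prescribed finite set of components of $E$ can be removed simultaneously. At least $q$ other components are then necessarily occupied.
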